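# Lifshitz Transitions and Re-entrant Fermi Surfaces in Schrödinger Fermi Liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how the Fermi surface of a Dirac probe in the extremal charged Schrödinger black hole depends on the background density β. Under an explicit condition at zero momentum, there is at most one Fermi surface, and two signs computed at $k=0$ decide whether it exists. For every positive charge, mass and particle number, there is no Fermi surface at small β and none at large β. At the parameters studied numerically by Wang, the Fermi surface disappears at a point $1/4<\beta_1<1/3$, in a continuous Lifshitz transition with $k_F\propto(\beta-\beta_1)^{1/2}$ and dynamical exponent $4.0<z<5.3$. It re-enters, with the opposite sign of dispersion, at a second transition $0.18<\beta_2<1/4$. The critical point previously reported near $\beta=1/2$ is identified with a marginal Fermi liquid, across which the Fermi surface survives.

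## I. INTRODUCTION

Cold atomic gases motivate holographic models with Schrödinger symmetry [2], and charged black holes with these asymptotics describe states of finite density [3]. In relativistic holography, a Dirac probe in such a state can have a Fermi surface [4], whose excitations are controlled by the AdS₂ throat [5]. Whether a Fermi surface exists depends on the whole geometry and is usually decided numerically [6]. One exactly solved dilatonic example is Ref. [7]. Numerical studies have found Fermi surfaces that end in a log-oscillatory region [5,8], and others that shrink to a point as a coupling varies [9].

Wang [1] brought this subject to the Schrödinger black hole, using a dictionary for spinors related to Ref. [10]. At charge $q=1$, bulk mass $m=1/10$ and particle number $M=1/10$, he found a sharp pole at larger β and a hump at smaller β. He placed a quantum critical point between $1/2$ and $1/\sqrt2$, leaving its exact position, order and mechanism open. We know of no later treatment of these questions.

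We answer them in the same model, without numerical integration. At Wang's parameters we prove the following phase structure.

| Range of β | Fermi surfaces |
|---|---|
| $\beta\le 1/(20\sqrt2)$ | none |
| $0.18\le\beta<\beta_2$ | exactly one, particle-like |
| $\beta_2\le\beta\le\beta_1$ | none |
| $\beta_1<\beta<\beta_3$ | exactly one, hole-like |
| β sufficiently large | none |

Here $0.18<\beta_2<1/4<\beta_1<1/3$ and $10<\beta_3<\infty$. The two ranges missing from the table are not classified.

The count of Fermi surfaces and the behavior of $k_F$ are theorems about the static Dirac equation. Statements about frequency dependence also use the matched expansion of Ref. [5]. Riccati comparison is a classical tool [11]. The new step is a sign property of the coupled four-component system that makes it effective here.

Sec. II puts the Dirac equation in an explicit real form, and Sec. III reduces the poles of the Green's function to the zeros of a $2\times2$ determinant. Sec. IV counts Fermi surfaces and gives the spectral function near them. Sec. V treats the phase transitions, and Sec. VI concludes. The estimates are in the appendices.

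## II. SET-UP: DIRAC FERMION FIELD IN A CHARGED SCHRÖDINGER BLACK HOLE

### A. Charged Schrödinger black hole

Set the curvature and horizon radii to one, and define

$$x=r^{-2},\quad \sigma=\sqrt{1+2x},\quad \varphi=\sqrt f=(1-x)\sigma,\quad \delta=1-f=x^2(3-2x),\quad J=\sqrt{1+\beta^2x(3-2x)} .$$

The extremal Einstein-frame background [1,3] is

$$ds^2=J^{2/3}\Big[\frac{r^2}{J^2}\big(-f\,d\tau^2+dy^2-\beta^2r^2f(d\tau+dy)^2\big)+r^2d\vec x^{\,2}+\frac{dr^2}{r^2f}\Big],\qquad A=\sqrt2\,(1-x)\,d\tau .$$

The boundary time is $t=\beta(\tau+y)$, and $\xi=(y-\tau)/2\beta$. A prime denotes $d/dx$.

### B. Dirac fermion

Take a minimally coupled mode $e^{-i\omega t+i\ell\xi+ikx_2}$. Put $\mu=\sqrt2q$ and $M=\ell+\beta\mu$, and assume $q,m,M>0$. The frequency measured from the Fermi level is $\tilde\omega=\beta\omega+\ell/2\beta$. Define

$$P=\mu-\frac M\beta,\qquad L=\frac M\beta-\mu x,\qquad W=\frac{\tilde\omega+\mu(1-x)}{\varphi},\qquad \hat m=mrJ^{1/3}.$$

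The local gauge-invariant ξ-momentum is $\beta L$.

The $(\tau,y)$ block of the bracketed metric has the orthonormal frame

$$e_0=\frac{\partial_\tau-f\partial_y}{r\varphi\sqrt\delta},\qquad e_1=\frac{J(\partial_y-\partial_\tau)}{r\sqrt\delta}.$$

The momentum components along these vectors are $-(\varphi L/\sqrt\delta+W\sqrt\delta)/r$ and $JL/(r\sqrt\delta)$. The derivative $e_1'$ is parallel to $e_1$, while $e_0'$ has $e_1$-component $-2\varphi'/(J\delta)$. The totally antisymmetric part of the spin connection is therefore removed by a boost of rapidity χ, where

$$\chi'=\frac{\varphi'}{J\delta}=-\frac{3}{J\sigma x(3-2x)},\qquad e^\chi\sqrt\delta\to2\quad(x\to0).$$

This is the frame of Ref. [1], whose function $B(r)$ is proportional to $e^\chi\sqrt\delta/(r\varphi)$.

In terms of the rescaled spinor components $y_\pm,z_\pm$ of Ref. [1], set $Y=(y_+,-iz_-)$ and $X=(y_-,-iz_+)$. Use the inward coordinate $du=-dr/(r^2\varphi)$, with $0<u<\infty$. After a constant rescaling of $X$, the Dirac equation becomes

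$$Y_u=-NY+aX,\qquad X_u=NX+bY,\qquad N=k\sigma_1+\hat m\sigma_3, \tag{1}$$

$$a=e^{\chi}\Big[\frac{(J-\varphi)L}{\sqrt\delta}-W\sqrt\delta\Big],\qquad b=e^{-\chi}\Big[\frac{(J+\varphi)L}{\sqrt\delta}+W\sqrt\delta\Big]. \tag{2}$$

Unless stated otherwise we take $\tilde\omega=0$, so that $W=\mu/\sigma$.

Let $\beta_0$ be the unique solution of $P\sqrt{1+\beta^2}=\mu/\sqrt3$. For $\beta>\beta_0$, both $a$ and $b$ are positive near the boundary and negative at the horizon.

**Lemma 1.** *For $\beta>\beta_0$, the functions $b$ and $a/W$ decrease strictly with $u$. The zeros $u_a$ of $a$ and $u_b$ of $b$ satisfy $u_a<u_b$.*

The proof is in Appendix A.

## III. GREEN'S FUNCTION FROM HOLOGRAPHY

### A. UV and IR solutions

Near $u=0$ we have $a\simeq\beta M/u^2$ and $b\simeq M/\beta$. The Frobenius solutions behave as $Y\sim u^{-1/2\pm\nu}$, $X\sim u^{1/2\pm\nu}$, where ν is one of

$$\nu_\pm=\sqrt{(m\pm\tfrac12)^2+M^2}.$$

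The two sources of Ref. [1] vanish exactly on the span of the two solutions with $+\nu$. We label this plane by $U$.

For $\beta>\beta_0$ there is also a plane $I$ of solutions decaying at the horizon as $e^{-\sqrt{12}\,\nu_ku}$, with

$$12\nu_k^2=k^2+m^2(1+\beta^2)^{1/3}+(1+\beta^2)P^2-\mu^2/3>0. \tag{3}$$

A *Fermi surface* is a momentum $k>0$ at which a nonzero source-free solution decays at the horizon.

Represent either plane by $2\times2$ matrices $(\mathsf Y,\mathsf X)$, and put $S=\mathsf Y\mathsf X^{-1}$ and $R=S^{-1}$. These are symmetric, because the conserved symplectic form vanishes on each plane. Equation (1) gives

$$S_u=-NS-SN+a-bS^2,\qquad (X\cdot Y)_u=a|X|^2+b|Y|^2. \tag{4}$$

The second identity shows that $S^U>0$ on $(0,u_a]$ and $S^I>0$ on $[u_b,\infty)$.

Define $\alpha=\det\mathsf Y$, $\gamma=\det\mathsf X$, $\Pi=\mathsf X\,\mathrm{adj}\,\mathsf Y$ and $\theta=\mathrm{tr}\,\Pi$. Then $R=\Pi/\alpha$, $S=\mathrm{adj}\,\Pi/\gamma$, and

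$$\alpha_u=a\theta,\qquad \gamma_u=b\theta,\qquad (\Pi_{12})_u=k\theta,\qquad (\Pi_{11}-\Pi_{22})_u=2\hat m\theta, \tag{5}$$

$$\theta_u=4k\Pi_{12}+2\hat m(\Pi_{11}-\Pi_{22})+2(b\alpha+a\gamma). \tag{6}$$

For $U$, all these quantities vanish at $u=0$, since $\nu_++\nu_->1$. For $I$, they vanish at infinity. We orient each plane so that $\theta>0$ near its own end.

### B. Green's function

Define the mismatch matrix

$$\Delta(k)=S^U(u_b)-S^I(u_b).$$

At $\tilde\omega\ne0$, replace $I$ by the in-falling plane. Write an in-falling solution as a source part $(\mathsf Y^s,\mathsf X^s)$ plus a response part in $U$. The ratio of response to source is then

$$G=-(\mathsf X^U)^{-1}\mathsf X^s-(\mathsf X^U)^{-1}\,\Delta^{-1}\,(\mathsf Y^s-S^U\mathsf X^s), \tag{7}$$

evaluated at $u_b$. The last factor is invertible, because the four UV solutions are independent. Provided $\mathsf X^U$ is invertible, the poles of $G$ are exactly the zeros of $\det\Delta$. They do not depend on contact terms or on the normalization of the sources.

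At $k=0$ the system splits into two scalar sectors with $N=\pm\hat m$. Write $s_\pm=Y/X$ for their source-free solutions, and $\Delta(0)=\mathrm{diag}(\Delta_+,\Delta_-)$. Our one hypothesis concerns only $k=0$:

> **(H)** The source-free solution in the $+$ sector has $Y\neq0$ on $(0,u_b]$.

It will be proved wherever it is applied.

**Lemma 2.** *Assume $\beta>\beta_0$ and (H). Then $\Delta_+<\Delta_-$. For every $k\ge0$, the matrix $S^U$ is finite with positive diagonal on $(0,u_b]$. For $k>0$,*

$$S^U_{12}<0,\quad b|S^U_{12}|\le k\quad(u\le u_b);\qquad S^I_{12}>0,\quad |b|S^I_{12}\le k\quad(u\ge u_b). \tag{8}$$

*Proof.* At $k=0$, the function $X$ cannot vanish while $Y>0$ and $b\geq 0$. The last identity in (5) gives $0<s_+<s_-$ on $(0,u_b]$, and the opposite ordering for $I$. Hence $\Delta_+<\Delta_-$.

Now let $k>0$. As long as $\theta>0$, Eq. (5) gives

$$S^U_{12}=-k\,\frac{\int_0^u\theta}{\int_0^ub\theta}.$$

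Since $b$ decreases, the first half of (8) follows. The second half follows in the same way from integrals over $(u,\infty)$.

By (4), the diagonal entries of $S^U$ obey the equations for $s_\pm$ with an extra source term $2k|S_{12}|-bS_{12}^2\ge0$. Their differences from $s_\pm$ are $O(1/u)$, while the integrating factors vanish as $u^{1+2\nu_\mp}$. Hence $S^U_{11}\ge s_+$ and $S^U_{22}\ge s_-$. This keeps θ and γ positive up to $u_b$. ∎

## IV. SPECTRAL FUNCTION $A(k,\omega)$

### A. Fermi surface

For $k>0$ we have $\Delta_{12}<0$, so Δ has distinct eigenvalues $\lambda_1<\lambda_2$. They are smooth and even in $k$, with $\lambda_1(0)=\Delta_+$ and $\lambda_2(0)=\Delta_-$.

**Theorem 1.** *Assume $\beta>\beta_0$ and (H).*

1. *If $\Delta_+>0$, there is exactly one Fermi surface. It is a zero of $\lambda_1$, with $\partial_k\lambda_1<0$.*
2. *If $\Delta_+\le0\le\Delta_-$, there is none.*
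3. *If $\Delta_-<0$, there is exactly one. It is a zero of $\lambda_2$, with $\partial_k\lambda_2>0$.*

*When $\Delta_\pm=0$, the corresponding eigenvalue is $\mp c_\pm k^2+O(k^4)$ with $c_\pm>0$.*

*Proof.* Let $X(u_b)$ be a unit eigenvector for $\lambda_j$. Extend it to $u<u_b$ as a solution in $U$, and to $u>u_b$ as a solution in $I$. Differentiating (4) in $k$ gives

$$(X^T\partial_kS\,X)_u=-2C,\qquad C=X_1Y_2+X_2Y_1 .$$

The boundary terms vanish, so

$$\partial_k\lambda_j=-2\int_0^\infty C\,du. \tag{9}$$

The integrand has no obvious sign. We determine its integral using

$$C=X_1X_2\,\mathrm{tr}S+S_{12}|X|^2=Y_1Y_2\,\mathrm{tr}R+R_{12}|Y|^2, \tag{10}$$

$$\Big(\frac{X_1X_2}{\gamma}\Big)_u=\frac{(k+bS_{12})|X|^2}{\gamma},\qquad \Big(\frac{Y_1Y_2}{\alpha}\Big)_u=-\frac{(k-aR_{12})|Y|^2}{\alpha}. \tag{11}$$

By (8), $X_1X_2/\gamma$ is nondecreasing on both sides of $u_b$.

*Step 1: $\lambda_1$ decreases whenever it is near zero.* Here $X_1X_2>0$ at $u_b$, hence for all $u\ge u_b$. So $C>0$ on the IR side.

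If $\lambda_1$ is close enough to zero, $S^I+\lambda_1$ is positive definite with positive entries at $u_b$. Then $S^U(u_b)>0$, and the UV solution $Y=(S^I+\lambda_1)X$ has $Y_1Y_2>0$ there. By (5), α first rises and then falls, so $\alpha>0$ on $(0,u_b]$.

On this interval $R_{12}=k\int_0^u\theta\big/\int_0^ua\theta>0$. Also $aR_{12}\le k$, because $a$ decreases wherever it is positive. By (11), $Y_1Y_2>0$ throughout. Thus $C\ge R_{12}|Y|^2>0$ on the UV side.

*Step 2: $\lambda_2$ increases whenever it is near zero.* Here $X_1X_2<0$ at $u_b$, hence for all $u\le u_b$. So $C\le S_{12}|X|^2<0$ on the UV side.

For $\lambda_2$ near zero, $S^U-\lambda_2$ has positive diagonal and negative off-diagonal entries. The IR solution $Y=(S^U-\lambda_2)X$ therefore has $F\equiv Y_1Y_2<0$ at $u_b$. Since $R^I_{12}<0$, we have $C<0$ wherever $F\le0$.

It remains to treat a maximal interval $\mathcal J\subset(u_b,\infty)$ on which $F>0$. The function $F$ vanishes at both of its ends. Put

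$$g=\sqrt3/\sigma\in[1,\sqrt3],\qquad E=g/|a|.$$

By Lemma 1, $E$ decreases. Hence $|a(u')|\ge1/E(u)$ for $u'\ge u$, and (5) gives $|R_{12}|\le kE$.

Equation (1) gives $|a|C=-F_u-k|Y|^2$. On $\mathcal J$, Eq. (10) then yields

$$C\le gC+(g-1)|R_{12}||Y|^2\le-EF_u+(g-2)kE|Y|^2 .$$

Integration by parts gives $-\int_{\mathcal J}EF_u=\int_{\mathcal J}E_uF\le0$. Since $g<2$, we conclude that $\int_{\mathcal J}C<0$.

Suppose now that $\Delta_\pm=0$. In the corresponding step, the UV side alone contributes at least a positive constant times $k$ to $|\int C|$ as $k\to0$. This proves $c_\pm>0$.

*Step 3: $\lambda_1<0<\lambda_2$ at large $k$.* Let $\Theta^U=\int_0^{u_b}\theta^U$ and $\Theta^I=\int_{u_b}^\infty\theta^I$. Both matrices $S$ have positive diagonal, so at $u_b$

$$\gamma^U\gamma^I\det\Delta\le\alpha^U\gamma^I+\alpha^I\gamma^U-2k^2\Theta^U\Theta^I. \tag{12}$$

By (5), the ratios $\gamma^U/\Theta^U$, $\gamma^I/\Theta^I$ and $\alpha^I/\Theta^I$ are bounded independently of $k$.

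To bound $\alpha^U$, let $u_1=u_a/2$. On $[u_1,u_a]$, Eq. (6) gives $\theta_u\ge2b(u_a)\alpha(u_1)$, so $\Theta^U\ge b(u_a)u_1^2\,\alpha(u_1)$. Also $\alpha^U(u_b)\le\alpha(u_1)+a(u_1)\Theta^U$. Thus $\alpha^U/\Theta^U$ is bounded above, and (12) is negative for large $k$.

In summary, $\lambda_1$ can cross zero only downward and ends negative, while $\lambda_2$ can cross only upward and ends positive. The three cases follow. ∎

### B. Comparison to Landau Fermi liquid theory

At fixed ℓ, a nonzero $\tilde\omega$ only shifts $W$ by $\tilde\omega/\varphi$. In the throat, $N$ is constant and $\varphi\propto e^{-\sqrt{12}u}$. Diagonalizing $N$ gives two AdS₂ spinors with the same exponent (3).

We can therefore use the matching result of Ref. [5], Eqs. (54), (55) and (59). It states that the in-falling solution is the decaying one plus $\mathcal G_k=c(k)\tilde\omega^{2\nu_k}$ times the growing one, with $\mathrm{Im}\,c(k)\neq0$. Near a zero of $\lambda=\lambda_j$, Eq. (7) becomes

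$$G\simeq\frac{\mathsf h}{\lambda(k)-\mathcal N\tilde\omega-c_0\,\tilde\omega^{2\nu_k}}. \tag{13}$$

Here $\mathsf h$ has rank one, and $c_0$ is a nonzero real multiple of $c(k)$. The two channels cannot cancel, since both carry flux into the horizon.

For $\nu_k>1/2$, differentiating (4) in $\tilde\omega$ gives

$$\mathcal N=\int_0^\infty\frac{\sqrt\delta}{\varphi}\big(e^{\chi}|X|^2+e^{-\chi}|Y|^2\big)du>0 .$$

Writing $\nu_F=\nu_{k_F}$, we obtain the three regimes of Ref. [5].

- For $\nu_F>1/2$, the quasiparticle has $z=1$, velocity proportional to $\partial_k\lambda/\mathcal N$, residue $Z\propto1/\mathcal N$ and width $\propto|\tilde\omega|^{2\nu_F}$.
- As $\nu_F\downarrow1/2$, the integral diverges and $Z\propto2\nu_F-1$. The limit is a marginal Fermi liquid.
- For $\nu_F<1/2$, the Fermi surface remains sharp, with $Z=0$ and $z=1/(2\nu_F)$.

We call a Fermi surface *hole-like* if $\partial_k\lambda<0$ and *particle-like* if $\partial_k\lambda>0$. Case 1 of Theorem 1 is hole-like, as was the dispersion observed in Ref. [1].

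In the interior of case 2, Δ is invertible at every $k$, and $A\propto|\tilde\omega|^{2\nu_k}$. This phase is gapless but has no Fermi surface.

## V. FERMIONIC QUANTUM PHASE TRANSITION

### A. The Fermi surface occupies a bounded window

Let $\mathcal I$ be the open set of $\beta>\beta_0$ for which (H) holds and $\Delta_+>0$.

**Theorem 2.** *Let $q,m,M>0$.*

1. *There is no Fermi surface for $\beta\le M/2\mu$, and none for all sufficiently large β.*
2. *The set $\mathcal I$ has compact closure in $(\beta_0,\infty)$. At each end of each of its intervals, $\Delta_+=0$ and $k_F\to0$.*
3. *If $m<1/2$, any given $\beta>0$ belongs to $\mathcal I$ once $M$ is small enough.*

*Proof.* If $\beta\le M/2\mu$, then $L>W(1+\varphi)$, so $a,b>0$ everywhere. By (4), $X\cdot Y$ increases from zero, and no source-free solution can decay.

Appendix B shows that (H) holds and $\Delta_+<0<\Delta_-$ for large β. Theorem 1 then completes part 1, and $\mathcal I$ is bounded.

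In the $+$ sector at $k=0$,

$$R_u=2\hat mR+b-aR^2 .$$

This gives $R^I(u_b)\le|b(\infty)|/2m$, since a larger value would grow without bound. The bound tends to zero as $\beta\downarrow\beta_0$. Under (H), however, $R^U(u_b)\ge R^U(u_a)$, which stays positive in this limit. So $\mathcal I$ stays away from $\beta_0$.

For $\beta\in\mathcal I$, the function $s_+$ decreases on $[u_a,u_b]$ and is bounded below there by $S^I_{11}(u_b)>0$. Hence (H) persists at an endpoint, and $\Delta_+=0$ there. Theorem 1 gives $\lambda_1(k)<0$ at the endpoint for all $k>0$, so $k_F\to0$ by continuity.

Part 3 is proved in Appendix C.1. ∎

### B. Disappearance and re-entrance

**Theorem 3.** *Let $q=1$ and $m=M=1/10$. Then (H) holds for $0.18\le\beta\le10$. On this interval $\Delta_+$ and $\Delta_-$ each have exactly one zero, at*

$$\beta_1\in(1/4,\,1/3)\qquad\text{and}\qquad\beta_2\in(0.18,\,1/4)$$

*respectively. Both zeros have positive β-derivative. Consequently*

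$$k_F^2\simeq\frac{\partial_\beta\Delta_+}{c_+}(\beta-\beta_1)\quad(\beta\downarrow\beta_1),\qquad k_F^2\simeq\frac{\partial_\beta\Delta_-}{c_-}(\beta_2-\beta)\quad(\beta\uparrow\beta_2).$$

Appendix C proves the statements about (H) and $\Delta_\pm$. The formulas for $k_F$ follow from Theorem 1 and the implicit function theorem.

Define $\beta_3$ as the upper end of the interval of $\mathcal I$ that begins at $\beta_1$. It is finite by Theorem 2. This establishes the table in Sec. I. All the inequalities in Theorem 3 are strict, so it also holds in a neighborhood of these values of $(q,m,M)$.

### C. Near the quantum critical point

The transition at $\beta_1$ is a Lifshitz transition [12]: the Fermi circle contracts to a point. No symmetry is broken and no gap opens. Near the transition, Eq. (13) reads

$$G\simeq\frac{\mathsf h}{\partial_\beta\Delta_+\,(\beta-\beta_1)-c_+k^2-c_0\,\tilde\omega^{2\nu_*}},\qquad \nu_*=\nu_{k=0}\big|_{\beta_1}. \tag{14}$$

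Inserting $1/4<\beta_1<1/3$ into (3) gives $0.190<\nu_*<0.246$, so the term linear in $\tilde\omega$ is negligible. The correlation-length exponent is $1/2$, and

$$z=1/\nu_*,\qquad 4.0<z<5.3 .$$

The residue $Z$ is already zero before this transition is reached, so it is not the order parameter. It vanishes where $\nu_F=1/2$. Such a point exists between $\beta_1$ and $1.1$, because $\nu_F$ is continuous and (3) gives $\nu_F>1/2$ at $\beta=1.1$.

The data of Ref. [1] locate it more closely. That paper reports $k_F=0.8762$ at $\beta=1/2$ and $k_F=1.317$ at $\beta=1/\sqrt2$. Equation (3) converts these to $\nu_F\simeq0.40$ and $0.54$. On this evidence, the loss of quasiparticle weight seen between those two values is the marginal Fermi liquid point. The Fermi surface itself persists below $\beta=1/3$.

The hump seen at $\beta=1/4$ lies in the phase $\beta_2<\beta<\beta_1$. The next value sampled in Ref. [1] was $1/16$, so the re-entrant Fermi surface was skipped.

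## VI. CONCLUSION AND OPEN QUESTIONS

Under (H), the Fermi surfaces of the Schrödinger Fermi liquid are determined by two scalar problems at zero momentum. The transition of Ref. [1] is continuous and occurs below $\beta=1/3$. It has a re-entrant partner, and the Fermi surface is also lost at large β.

There is a simple interpretation, which the proofs do not use. After reduction on ξ, the momentum $\beta L$ acts as a mass that changes sign at $r^2=\beta\mu/M$. Such a wall binds a two-component fermion, as in the Jackiw–Rebbi mechanism [13]. The eigenvalues $\lambda_{1,2}$ describe the two branches of its Dirac cone, split by $m$. Tuning β moves the Fermi level from one branch to the other.

Three questions remain open.

1. We have not classified $1/(20\sqrt2)<\beta<0.18$. Part of this range has imaginary $\nu_k$, and the re-entrant Fermi surface may end there.
2. We have not computed $\beta_3$, or excluded further Fermi surfaces between $\beta_3$ and the large-β regime.
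3. At larger charge (H) can fail, and a count of the resulting Fermi surfaces would require new arguments.

## Appendix A: Proof of Lemma 1

Both $b$ and $a/W$ are affine in $P$. It therefore suffices to prove monotonicity at $P=0$ and $P=\mu$.

At $P=0$ we have $L=\varphi W$. With $h=\sigma(3-4x)/6$, so that $|h|\le\frac12$,

$$\frac bW=e^{-\chi}\frac{J\varphi+1}{\sqrt\delta},\qquad \frac aW=e^{\chi}\frac{J\varphi-1}{\sqrt\delta}.$$

Their derivatives are

$$-e^{\mp\chi}\,\frac{|\varphi'|}{\delta^{3/2}}\Big(J-\frac1J\Big)(1-h\varphi)<0 .$$

Since $W$ is positive and decreasing, $b$ decreases too.

At $P=\mu$, put $g_0=(1-2x)/\sigma$. Then

$$b=-\frac{\mu e^{-\chi}(J+g_0)}{\sqrt{3-2x}},\qquad a=-\frac{\mu e^{\chi}(J-g_0)}{\sqrt{3-2x}} .$$

Differentiating,

$$b'=-\frac{\mu e^{-\chi}}{2x\sqrt{3-2x}}\Big[J+\frac{1-4x}{J\sigma^2}+\frac2{\sigma^3}\Big],$$

$$(\sigma a)'=-\frac{\mu e^{\chi}}{2x\sqrt{3-2x}}\Big[\sigma J+\frac{1-4x}{J\sigma}-\frac2{\sigma^2}+\frac{2x(J-g_0)}{\sigma}\Big].$$

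Because $|1-4x|\le\sigma^2$, both brackets increase with $J\ge1$. At $J=1$ they equal $2(1+\varphi)/\sigma^3$ and $2(1-\varphi)/\sigma$, which are positive.

Finally, $a\ge0$ implies $L>0$, and hence $b>0$. So $u_a<u_b$. ∎

## Appendix B: Large β

Write $x=(M/\beta\mu)e^{2\eta}$ with $|\eta|\le1$, and set $\varsigma=e^{-\chi}Y/X$ at $k=0$. Then

$$\varsigma_\eta=-(\pm2\mathfrak m+\chi_\eta)\,\varsigma+\tilde a-\tilde b\,\varsigma^2,$$

where $\mathfrak m=mJ^{1/3}/\varphi$, $\tilde a=e^{-\chi}a/(r\varphi)$ and $\tilde b=e^{\chi}b/(r\varphi)$.

As $\beta\to\infty$, we have $J\asymp\beta^{1/2}$, $\mathfrak m\asymp\beta^{1/6}$ and $\chi_\eta\to0$. Equation (2) gives, uniformly in η,

$$\tilde a,\ \tilde b=M(1-e^{2\eta})(1+o(1))+O(\beta^{-3/2}).$$

In particular, their zeros $\eta_a,\eta_b$ are $O(\beta^{-3/2})$.

The UV solutions are positive at $\eta=-1$. On $[-1,-\frac12]$, both $\tilde a$ and $\tilde b$ exceed a constant $c>0$.

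- In the $-$ sector, $\varsigma_\eta\ge\mathfrak m\varsigma+c$ while $\varsigma\le1$.
- In the $+$ sector, $1/\varsigma$ obeys the same inequality while $1/\varsigma\le1$.

Thus $\varsigma^U_+<1<\varsigma^U_-$ at $\eta=-\frac12$. Neither can return to 1, because the mass term dominates there. The same argument, run backward from $\eta=1$, gives $\varsigma^I_-<1<\varsigma^I_+$ at $\eta_b$.

It remains to check (H). Suppose $\varsigma^U_+$ has a first zero $\eta_1\in[\eta_a,\eta_b]$. On $[-1/\beta,\eta_1]$ we have $\varsigma_\eta=\tilde a+O(\beta^{1/6})\varsigma$, whose integrating factor is $1+o(1)$. Integrating gives

$$0>(1+o(1))\,M/\beta^2,$$

a contradiction. Hence (H) holds and $\Delta_+<0<\Delta_-$. ∎

## Appendix C: Comparison functions

At $k=0$, set $\zeta=X/(\Lambda Y)$ with $\Lambda=e^{-\chi}(J+\varphi)/\sqrt\delta$. Using $(\ln\Lambda)'=-(J^2-1)/[2xJ(J+\varphi)]$, we find

$$\zeta_u=\mathcal F_\pm(\zeta)\equiv r\Gamma_\pm\zeta+V-P+\kappa\zeta^2,$$

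$$\Gamma_\pm=\pm2mJ^{1/3}+\frac{\varphi(J^2-1)}{J(J+\varphi)},\qquad V=W\frac{1+J\varphi}{J+\varphi},$$

$$\kappa=(W+P)\frac{J+\varphi}{1+\varphi}+\Big(\beta^2\mu-\frac{\beta M}x\Big)\frac{J+\varphi}{J+1}.$$

In this appendix we use the variables

$$v=\frac{\sqrt x}{\sigma}=\frac{\tanh\sqrt3u}{\sqrt3},\qquad y=v^2\in[0,\tfrac13],\qquad w=\frac1\sigma=\sqrt{1-2y}.$$

Then $v_u=1-3y$, $W=\mu w$ and $r=w/v$.

For a positive trial function $\bar\zeta=v(c+dy)$, define the defect $D=\mathcal F_\pm(\bar\zeta)-\bar\zeta_u$. The sign of $D$ at $y=0$ orders the initial slopes of $\bar\zeta$ and $\zeta^U$. Its sign at $y=1/3$ orders $\bar\zeta(\infty)$ and $\zeta^I(\infty)$, which is the positive root of $\mathcal F_\pm$ at the horizon. Scalar comparison gives two rules.

- If $D<0$ on $[0,\frac13]$, then $\Delta_\pm>0$. In the $+$ sector, (H) follows as well.
- If $D>0$ on $[0,\frac13]$ and (H) holds, then $\Delta_\pm<0$.

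### 1. Small $M$

Fix $q$, β and $m<1/2$. For $P>0$ we have $w\Gamma_+\le2m+O(y)$ and $V\le\mu(1-y)$, and κ is bounded above, all uniformly in $M$. With $\bar\zeta=cv$,

$$-D\ge(1-2m)c-M/\beta+y\,(\mu-O(c)).$$

Choose $c$ small, and then $M$ small enough that $\beta>\beta_0$ and $M<(1-2m)\beta c$. This proves part 3 of Theorem 2.

### 2. Elementary bounds

From now on $\mu=\sqrt2$, $m=M=0.1$ and $\beta\ge0.18>\beta_0$. We use

$$x(3-2x)\le\tfrac98,\qquad \sigma(4-\sigma^2)\le3.08,\qquad \sigma^3(4-\sigma^2)\le5.95,\qquad 1-\varphi\le x .$$

With $\bar J=1+9\beta^2/16\ge J$, these give

$$\Gamma_\pm\le\pm0.2J^{1/3}+1-J^{-1},\qquad w(J^2-1)\le3.08\beta^2y,\qquad w\Gamma_\pm\le\pm0.2w+1.65\beta^2y,$$

$$W-4.21\beta^2y^2\le V\le W,\qquad W+P-\beta M/x\le\kappa\le\bar J(W+P)+\beta^2P .$$

We also have $\Gamma_+\ge0.2$, and $\Gamma_-\ge-0.205$ for $\beta\le1/3$. Finally,

$$1-y-0.81y^2\le w\le1-y-\tfrac12y^2,\qquad \kappa_0\equiv\bar J(\mu+P)+\beta^2P\le2\mu-M/\beta+3.01\beta^2 .$$

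### 3. Condition (H) for $0.18\le\beta\le1/3$

Since $V\le W$, the interval $(0,u_b]$ lies in the region $W\ge P$. There $y\le(2-P^2)/4<0.316$.

In this region $\bar\kappa=(1+1.07\beta^2)(W+P)$ is decreasing and bounds κ from above. Also $w\Gamma_\pm\le0.2$. So, while it is positive, $\tilde\zeta=\bar\kappa\zeta^U$ obeys

$$\tilde\zeta_u\le\frac{0.2}{v}\tilde\zeta+\mathcal U+\tilde\zeta^2,\qquad \mathcal U=(1+1.07\beta^2)(2-P^2-4y).$$

The value $\mathcal U(0)$ is largest at $\beta=0.18$, so $\mathcal U\le1.31(1-y/0.316)$.

Take $\Psi=1-0.21\,[u^2-\ln(1-3y)]$. At $y=0.316$ we have $u<1.247$, so $0<\Psi\le1$ throughout the region. Moreover,

$$-\Psi_{uu}+\frac{0.2}v\Psi_u=0.21\Big(6.8-18y-0.4\frac uv\Big).$$

The right side is concave in $y$. It equals $1.344$ at $y=0$ and is positive at $y=0.316$, so it exceeds $\mathcal U\Psi$.

Thus $-\Psi_u/\Psi$ is a supersolution. Its initial slope $1.68$ exceeds the bound $1.31/0.8$ on the slope of $\tilde\zeta$. Hence $\tilde\zeta\le-\Psi_u/\Psi$, which proves (H).

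At $y=0.15$ this increasing bound is below $0.83$, while $\bar\kappa>2.04$ for $y\le0.15$. In both sectors, therefore,

$$\zeta^U<0.41\qquad(y\le0.15). \tag{15}$$

### 4. Signs of $\Delta_\pm$

**(a) $\Delta_+>0$ for $1/3\le\beta\le5$.** Take $\bar\zeta=cv$ with $c=2/(15\beta)$. Then

$$-D\ge\frac1{150\beta}+l(\beta)\,y+\Big(\frac\mu2+0.1c+\mu c^2\Big)y^2,$$

$$l(\beta)=\mu-2.8c-0.22\beta-c^2\Big(2\mu-\frac M\beta+3.01\beta^2\Big).$$

The function $l$ is concave on this range, with $l(\frac13)>-0.24$, $l(\frac25)>0$ and $l(5)>0$. This settles $\beta\ge2/5$. For $1/3\le\beta\le2/5$,

$$-D\ge\tfrac1{60}-0.24y+0.89y^2>0 .$$

**(b) $\Delta_+>0$ for $5\le\beta\le10$.** The function $0.2J^{1/3}+1-1/J$ is concave in $J^2$. Its tangent at $J=3/2$ gives $w\Gamma_+\le0.36+0.52\beta^2y$. With $\bar\zeta=cv$ and $c=1/(5\beta)$,

$$-D\ge0.028/\beta+y\,(\mu-3c-0.104\beta-\kappa_0c^2)>0,$$

since the three subtracted terms total less than $1.29$.

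**(c) $\Delta_->0$ for $1/4\le\beta\le1/3$.** Take $\bar\zeta=0.34v$. Here $P>1.0142$ and $\kappa_0<2.811$, so

$$-D\ge0.008-0.062y+0.67y^2>0 .$$

**(d) $\Delta_+<0$ at $\beta=1/4$.** Take $\bar\zeta=vn$ with $n=0.48+0.2y$. Then

$$D\ge w(\mu+0.2n+\mu yn^2)+P(yn^2-1)-0.27y^2-0.025(1-2y)n^2-(1-3y)(0.48+0.6y).$$

Use $n^2\ge0.2304+0.192y$, $(1-2y)n^2\le0.2304$ and the lower bound on $w$. This gives

$$D\ge0.010-0.071y+0.407y^2-0.568y^3-0.22y^4\ge0.010-0.071y+0.19y^2>0 .$$

**(e) $\Delta_-<0$ at $\beta=0.18$.** Take $\bar\zeta=cv$ with $c=0.455$. Then

$$D\ge(\mu-0.205c)w-P-4.21\beta^2y^2+(\mu w+P)c^2y-0.018c^2(1-2y)-c(1-3y).$$

The right side is concave in $y$ and exceeds $0.003$ at both $y=0$ and $y=1/3$.

### 5. Uniqueness of the transitions

By (a)–(e), it remains to show that $\partial_\beta\Delta_\pm>0$ at every zero of $\Delta_+$ in $[0.18,\frac13]$ and every zero of $\Delta_-$ in $[0.18,\frac14]$. At such a zero, $\zeta^U=\zeta^I$ is a global positive solution ζ.

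For $y\ge0.15$ we have $r<2.17$. In the respective ranges of β, the bounds of Appendix C.2 then give

$$\mathcal F_+(0.45)>0.04,\qquad \mathcal F_-(0.55)>0.04 .$$

A solution that exceeds these levels cannot return to the horizon root. Together with (15), this shows $\zeta\le0.45$ in the $+$ sector and $\zeta\le0.55$ in the $-$ sector.

For $\beta\le1/3$ we have $\partial_JV\le0$, $\partial_J\Gamma_\pm\le16/15$, $\partial_\beta J\le3/8$ and $r\,\partial_\beta J\le\sqrt2\beta$. These imply $\partial_\beta\kappa\le1.07\,M/\beta^2+1.91$, and hence

$$\partial_\beta\mathcal F_\pm\le0.51\zeta+1.91\zeta^2-\frac M{\beta^2}(1-1.07\zeta^2).$$

The right side is negative in both cases, because $M/\beta^2\ge0.9$ in the first and $M/\beta^2\ge1.6$ in the second.

The linearized Riccati equation has integrating factor $\Lambda Y^2$, and its boundary terms vanish. Therefore

$$\Lambda Y^2\,\partial_\beta(\zeta^U-\zeta^I)\big|_{u_b}=\int_0^\infty\Lambda Y^2\,\partial_\beta\mathcal F_\pm\,du<0 .$$

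This is the statement $\partial_\beta\Delta_\pm>0$. Each zero is thus simple and unique, which completes the proof of Theorem 3. ∎
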